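\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\wdim}{\operatorname{w.dim}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Frac}{\operatorname{Frac}}

\title[Coherence and the Hilbert--syzygy identity]{A short proof of the coherence and Hilbert--syzygy criterion for power series over valuation domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a valuation domain of rank 1. Aouichaoui, Jones and Wang proved that three conditions are equivalent: $V[[X]]$ is coherent; $V[[X]]$ has weak global dimension 2; and $V$ is almost maximal with value group discrete or equal to $\mathbb R$. We give a short proof that assumes only textbook homological algebra. Both conditions on $V$ are read off from the first two coefficients of an approximate factor of an infinite product. The valued field is never extended or completed.
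\end{abstract}

\maketitle

\section{Introduction}

\noindent Rings are commutative and unital throughout. A ring $S$ is \emph{coherent} when its finitely generated ideals are finitely presented. Its \emph{weak global dimension} $\wdim S$ is the supremum of the flat dimensions $\fd_SM$ of its modules.

A valuation domain $V$ that is not a field is coherent and has weak global dimension 1. One may ask whether $V[[X]]$ is again coherent, and whether it obeys the Hilbert--syzygy identity
\begin{equation}\label{eq:syzygy}
  \wdim V[[X]]=\wdim V+1.
\end{equation}

J{\o}ndrup and Small \cite{JS} showed that coherence of $V[[X]]$ implies \eqref{eq:syzygy}, and that coherence fails when $V$ has rank greater than 1. In rank 1, the value group $\Gamma$ is a subgroup of $\mathbb R$. Anderson and Watkins \cite{AW} proved that coherence also fails when this subgroup is dense and proper; see also Jones \cite{Jones}. For complete $V$ with $\Gamma=\mathbb R$, Wang \cite{Wang} showed that coherence is equivalent to spherical completeness, building on an example of Anderson, Kang and Park \cite{AKP}. Aouichaoui, Jones and Wang then settled both questions in rank 1 with the following result. Here $V((X))=V[[X]][X^{-1}]$, and almost maximality is recalled in section 2.

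\begin{letterthm}[{\cite{AJW}}]\label{main}
Let $V$ be a valuation domain with value group $\Gamma\subseteq\mathbb R$. These conditions are equivalent:
\begin{itemize}
  \item[i.] $V[[X]]$ is coherent.
  \item[ii.] $\wdim V[[X]]=\wdim V+1$.
  \item[iii.] $V$ is almost maximal, and $\Gamma$ is zero, infinite cyclic or all of $\mathbb R$.
\end{itemize}
When they fail, $\wdim V[[X]]=\wdim V((X))>2$.
\end{letterthm}

\noindent\textbf{Note:} The condition on $\Gamma$ in $iii$ says exactly that $\Gamma$ is closed in $\mathbb R$. If $\Gamma=0$, then $V$ is a field, $V[[X]]$ is a discrete valuation ring, and all three conditions hold. We exclude this case from now on.\\

\noindent The purpose of this article is to give a simpler, self-contained proof of Theorem~\ref{main}.

In \cite{AJW}, the implication $iii\Rightarrow i$ uses Smith normal form to control a lifting process, followed by a finiteness theorem for lattices that rests on Matlis's theorem on the injectivity of $\Frac(V)/V$. After the preliminaries of section 2, we prove $iii\Rightarrow i\Rightarrow ii$ in section 3. We keep the idea of lifting relations from finite levels, which is due to Wang \cite[Section 3]{Wang}, but we lift one scalar at a time and work with ideals of leading coefficients, as in Hilbert's basis theorem. The trivial relations between the generators then supply the necessary bound on radii, and neither of the two tools is needed.

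The larger saving is in $ii\Rightarrow iii$, which is proved in \cite{AJW} in three cases. Proper dense value groups are treated with cut ideals of the Gauss valuation. Complete rings with $\Gamma=\mathbb R$ are treated by descent from a maximal immediate extension, using both the GCD theorem and the counterexample of \cite{Wang}. The remaining rings require the invariance of $\wdim V((X))$ under completion. We replace all of this by one construction, given in section 4. We form a product
\[
  f=c\prod_{i\geq1}(1-X^i/c_i)\in V[[X]]
\]
and factor each $c_i-X^i$ as $p_iq_i$. If $\wdim V[[X]]\leq2$, then $f$ is a finite sum of products $bb'$, where $b$ is a denominator of $\sum X^i/p_i$ and $b'$ is a denominator of $\sum X^i/q_i$. One of these $b$ must behave like the product of all the $p_i$. For one choice of factors, its constant coefficient shows that $\Gamma$ is closed. For another, made in section 5, its linear coefficient yields a point in a given chain of balls.

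Several ingredients of this construction come from earlier work. Such products, the splitting of $a^N-X^N$ into $a-X$ and its cofactor, and the use of the linear coefficient all appear in \cite[Sections 4 and 5]{Wang}, which follows \cite{AKP}. The link between prescribed zeros and spherical completeness goes back to Lazard \cite{Lazard}. Our two sums are relatives of the series built recursively in \cite[Proposition 5.4]{AJW}. What is new is to apply flatness symmetrically to two explicit sums, and to ask for divisibility only up to a tail of $f$. As a result, no greatest common divisor has to be constructed.

\section{Prerequisites}

\noindent Fix a valuation domain $V$ of rank 1, with maximal ideal $\mathfrak m$, fraction field $K$, valuation $v:K\to\mathbb R\cup\{\infty\}$ and value group $\Gamma\neq0$. Put $A=V[[X]]$. Infinite sums and products of power series are always taken in the $X$-adic topology of $K[[X]]$, in which $A$ is closed.

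We use the following textbook facts; see \cite{Glaz,Weibel}. Finitely generated torsion-free $V$-modules are free. Hence $\wdim V=1$ and $V$ is coherent, so maps between finitely presented $V$-modules have finitely generated kernels. For any ring $S$, the dimension $\wdim S$ is the supremum of $\fd_S(S/I)$ over finitely generated ideals $I$, and it does not increase under localization.

\subsection{Flatness criteria}

For $z=(z_1,\ldots,z_d)\in\Frac(A)^d$, set
\[
  D(z)=\{b\in A^d: b\cdot z\in A\},\qquad\text{where } b\cdot z=\textstyle\sum_i b_iz_i.
\]
When $d=1$, this is the ideal of denominators of $z$. If $z_i=g_i/g$ with $g,g_i\in A$, then $b\mapsto(-b\cdot z,b)$ identifies $D(z)$ with the module of relations between $g,g_1,\ldots,g_d$. Thus there is an exact sequence
\begin{equation}\label{eq:relations}
  0\longrightarrow D(z)\longrightarrow A^{d+1}\longrightarrow A
  \longrightarrow A/(g,g_1,\ldots,g_d)\longrightarrow0.
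\end{equation}

The first lemma is a form of the familiar fact that flat ideals distribute over finite intersections, which is also used in \cite[Lemma 2.1]{AJW}. Its conclusion is an instance of Zafrullah's property $(*)$ \cite{Zafrullah}.

\begin{lemma}\label{lem:flat}
Suppose that $\wdim A\leq2$. If $0\neq f\in A$ and $w,w'\in\Frac(A)$ satisfy $fw,fw',fww'\in A$, then $f\in D(w)D(w')$.
\end{lemma}

\begin{proof}
The ideal $D(w)$ is flat by \eqref{eq:relations}. It contains $m_1=f$ and $m_2=fw'$, which satisfy the $A$-linear relation $(fw')m_1-fm_2=0$. The equational criterion for flatness \cite[Theorem 7.6]{Matsumura} gives finitely many $b_j\in D(w)$ and $b_j',b_j''\in A$ with
\[
  m_1=\sum_jb_jb_j',\qquad m_2=\sum_jb_jb_j'',\qquad (fw')b_j'-fb_j''=0\quad\text{for all }j.
\]
The last equation says that $w'b_j'=b_j''\in A$, so $b_j'\in D(w')$.
\end{proof}

The next lemma is known; see \cite[Proposition 2.4]{AJW}, where it is deduced from a theorem of Rajabi, Torrecillas and Yassemi. We include a direct proof.

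\begin{lemma}\label{lem:laurent}
We have $\wdim A\geq2$. If $\wdim A>2$, then $\wdim A=\wdim V((X))$.
\end{lemma}

\begin{proof}
Take $0\neq a\in\mathfrak m$ and put $C=A/(X,a)$. The Koszul complex of the regular sequence $X,a$ gives $\Tor_2^A(C,C)\cong C\neq0$.

Now let $k$ be an integer with $3\leq k\leq\wdim A$. Choose an ideal $I$ and a module $N$ such that $T=\Tor_k^A(A/I,N)\cong\Tor_{k-1}^A(I,N)$ is nonzero. By change of rings,
\[
  \fd_A(I/XI)\leq\fd_V(I/XI)+\fd_A(A/XA)\leq2.
\]
The kernel of multiplication by $X$ on $T$ is a quotient of $\Tor_k^A(I/XI,N)$, so it is zero. Hence $T[X^{-1}]\neq0$. Since $\Tor$ commutes with localization, $\wdim V((X))\geq k$. Thus $\wdim V((X))\geq\wdim A$, and the reverse inequality holds for any localization.
\end{proof}

\subsection{Almost maximal valuation rings}

A \emph{closed ball} in $K$ is a set
\[
  B(x,\alpha)=\{y\in K:v(y-x)\geq\alpha\},\qquad x\in K,\ \alpha\in\mathbb R.
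\]
Any point of a ball can serve as its centre. As in \cite{AJW}, we call $V$ \emph{almost maximal} if every chain of closed balls whose parameters $\alpha$ are bounded above (that is, whose radii $2^{-\alpha}$ are bounded away from zero) has a common point.

\section{Leading coefficients and coherence}

\noindent After division by a power of $X$, a nonzero finitely generated ideal of $A$ takes the form $(g,g_1,\ldots,g_d)$ with $g(0)\neq0$ and $d\geq1$. Fix such generators, and put
\[
  z=(g_1/g,\ldots,g_d/g)\in K[[X]]^d,\qquad D=D(z).
\]
By \eqref{eq:relations}, $A$ is coherent if and only if every such $D$ is finitely generated, and $\wdim A\leq2$ if every such $D$ is free.

List the coefficients of a vector $b\in A^d$ in a single sequence $\pi_1(b),\pi_2(b),\ldots$, where $\pi_{rd+i}(b)$ is the coefficient of $X^r$ in $b_i$ for $r\geq0$ and $1\leq i\leq d$. For a submodule $M\subseteq A^d$, define ideals of $V$ by
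\[
  L_j(M)=\{\pi_j(b): b\in M,\ \pi_1(b)=\cdots=\pi_{j-1}(b)=0\}.
\]
The module $D$ contains $X^rge_i$ for each $r\geq0$ and each standard basis vector $e_i$. Therefore
\begin{equation}\label{eq:bound}
  0\neq g(0)\in L_j(D)\qquad\text{for all }j\geq1.
\end{equation}

\begin{lemma}\label{lem:leading}
\leavevmode
\begin{itemize}
\item[(a)] If $M\subseteq A^d$ is finitely generated, then every $L_j(M)$ is principal.
\item[(b)] If $L_1(D),\ldots,L_d(D)$ are principal, then $D$ is free of rank $d$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The image $M_j\subseteq V^j$ of $M$ under $(\pi_1,\ldots,\pi_j)$ is a quotient of $M/X^jM$. So it is finitely generated over $V$, and hence free. The projection $M_j\to M_{j-1}$ therefore splits, and its kernel $L_j(M)$ is finitely generated, hence principal.

(b) For $1\leq j\leq d$, choose $u_j\in D$ whose first $j-1$ coefficients vanish and such that $\pi_j(u_j)$ generates $L_j(D)$. The vectors $u_j(0)$ form a triangular matrix, with nonzero diagonal entries by \eqref{eq:bound}. Thus the $u_j$ are linearly independent over $A$. Given $b\in D$, clear its first $d$ coefficients in turn to obtain
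\[
  b=\sum_js_ju_j+Xb',\qquad s_j\in V,\quad b'\in A^d.
\]
Then $X(b'\cdot z)\in A\cap XK[[X]]=XA$, so $b'\in D$. Repeating this step and passing to the limit gives $b\in\sum_jAu_j$.
\end{proof}

\begin{corollary}\label{cor:dimension}
If $A$ is coherent, then $\wdim A=2$.
\end{corollary}

\begin{proof}
Every $D$ is finitely generated, hence free by Lemma~\ref{lem:leading}. So $\wdim A\leq2$, and Lemma~\ref{lem:laurent} gives equality.
\end{proof}

\begin{theorem}\label{thm:coherent}
If $V$ is almost maximal and $\Gamma$ is closed in $\mathbb R$, then $A$ is coherent.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:leading}(b), it is enough to show that each $L_j(D)$ is principal. Consider the descending sequence of modules
\[
  D_n=\Bigl\{b\in A^d:\sum_ib_ig_i\in(g,X^n)\Bigr\}\supseteq D+X^nA^d.
\]
Its intersection is $D$, because $b\in D_n$ implies $b\cdot z\in A+X^nK[[X]]$. Each $D_n$ is finitely generated, because $D_n/X^nA^d$ is the kernel of a map $(A/X^nA)^d\to A/(g,X^n)$ of finitely presented $V$-modules. By Lemma~\ref{lem:leading}(a) and \eqref{eq:bound},
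\[
  L_j(D_n)=B(0,\alpha_{j,n}),\qquad\text{where }\alpha_{j,n}\in\Gamma\text{ and }0\leq\alpha_{j,n}\leq v(g(0)).
\]

Call a finite sequence in $V$ \emph{admissible} if, for every $n$, it begins the coefficient sequence of some element of $D_n$. Let $(s_1,\ldots,s_{j-1})$ be admissible. For each $n$, the values of $\pi_j$ on the elements of $D_n$ that begin in this way form a coset of $L_j(D_n)$. These cosets are a chain of closed balls with parameters at most $v(g(0))$, so they have a common point $s_j$. Then $(s_1,\ldots,s_j)$ is admissible. Continuing indefinitely, we obtain a vector that lies in $D_n+X^nA^d=D_n$ for all $n$. Thus every admissible sequence begins an element of $D$.

Applying this to the sequences $(0,\ldots,0,s)$ gives
\[
  L_j(D)=\bigcap_nL_j(D_n)=B\bigl(0,\sup_n\alpha_{j,n}\bigr).
\]
The supremum is finite and lies in the closed group $\Gamma$, so this ideal is principal.
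\end{proof}

\section{Infinite products and flatness}

\noindent We now turn to $ii\Rightarrow iii$. For $h=h_0+h_1X+\cdots\in K[[X]]$, put $\mu(h)=v(h_0)$, and put $\lambda(h)=h_1/h_0$ if $h_0\neq0$. On $K[[X]]^\times$, both $\mu$ and $\lambda$ turn products into sums. Moreover,
\begin{equation}\label{eq:lambda}
  \mu(h)\geq0\quad\text{and}\quad v(\lambda(h))\geq-\mu(h)\qquad(h\in A,\ h_0\neq0).
\end{equation}

Suppose we are given nonzero elements $c_1,c_2,\ldots\in\mathfrak m$ and factorizations
\[
  c_i-X^i=p_iq_i,\qquad p_i,q_i\in V[X],
\]
subject to two hypotheses:
\begin{itemize}
\item[(H1)] $\sum_iv(c_i)=v(c)$ for some nonzero $c\in V$;
\item[(H2)] the $p_i$ are pairwise coprime in $K[X]$, and so are the $q_i$.
\end{itemize}
To check (H2) in the applications, we will use that
\begin{equation}\label{eq:coprime}
  c_i-X^i\text{ and }c_j-X^j\text{ are coprime in }K[X]\text{ if }v(c_i)/i\neq v(c_j)/j.
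\end{equation}
Indeed, the ideal they generate contains the nonzero constant $c_i^j-c_j^i$.

For $n\geq0$, set $P_n=p_1\cdots p_n$, $Q_n=q_1\cdots q_n$ and
\[
  f_n=\frac{c}{c_1\cdots c_n}\prod_{i>n}\Bigl(1-\frac{X^i}{c_i}\Bigr)
     =\lim_{N\to\infty}\frac{c}{c_1\cdots c_N}\prod_{n<i\leq N}p_iq_i.
\]
By (H1), each $c/(c_1\cdots c_N)$ lies in $V$. The second expression therefore shows that $f_n\in A$, and that $f_n/p_i,\,f_n/q_i\in A$ for $i>n$. Writing $f=f_0$, we have
\begin{equation}\label{eq:tails}
  f=P_nQ_nf_n,\qquad \varepsilon_n:=\mu(f_n)=\sum_{i>n}v(c_i)\longrightarrow0.
\end{equation}
Finally, define two elements of $K[[X]]$ by
\[
  w=\sum_{i\geq1}\frac{X^i}{p_i},\qquad w'=\sum_{i\geq1}\frac{X^i}{q_i}.
\]
By \eqref{eq:tails}, every product $p_iq_j$ divides $f$ in $A$. Summing term by term gives
\begin{equation}\label{eq:fww}
  fw,\ fw',\ fww'\in A.
\end{equation}

\begin{lemma}\label{lem:divides}
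For every $n\geq1$, we have $f_nD(w)\subseteq P_nA$ and $f_nD(w')\subseteq Q_nA$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to prove the first inclusion. Write $\sum_{i\leq n}X^i/p_i=R/P_n$ with $R\in V[X]$. For $b\in D(w)$,
\[
  \frac{bf_nR}{P_n}=f_n\cdot bw-b\sum_{i>n}X^i\frac{f_n}{p_i}\in A.
\]
For $i\leq n$ we have $R\equiv X^iP_n/p_i\pmod{p_i}$ and $p_i(0)\neq0$. So (H2) shows that $R$ and $P_n$ are coprime in $K[X]$. Hence some $V[X]$-linear combination of them is a nonzero constant $t\in V$, and therefore $y=tbf_n/P_n$ lies in $A$.

Since $V$ has rank 1, each $c_i$ is nilpotent in $A/tA=(V/tV)[[X]]$. In that ring $p_i$ divides $c_i-X^i$, which divides $c_i^k-X^{ik}=-X^{ik}$ for large $k$. Thus multiplication by $P_n$ is injective on $A/tA$. As $P_ny\in tA$, it follows that $y\in tA$, that is, $bf_n/P_n\in A$.
\end{proof}

\begin{proposition}\label{prop:factor}
Assume \textup{(H1)}, \textup{(H2)} and $\wdim A\leq2$. Then:
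\begin{itemize}
\item[(a)] $\sum_{i\geq1}\mu(p_i)\in\Gamma$;
\item[(b)] there is $\ell\in K$ with $v(\ell-\lambda(P_n))\geq-3\varepsilon_n$ for all $n\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:fww} and Lemma~\ref{lem:flat}, $f$ is a finite sum of products $bb'$ with $b\in D(w)$ and $b'\in D(w')$. Comparing constant terms, we can choose one of them with $\mu(bb')\leq\mu(f)<\infty$. By Lemma~\ref{lem:divides}, the series
\[
  y_n=bf_n/P_n,\qquad y_n'=b'f_n/Q_n
\]
lie in $A$. Their product is $bb'f_n^3/f$ by \eqref{eq:tails}, so
\[
  0\leq\mu(y_n)\leq\mu(y_ny_n')\leq3\varepsilon_n.
\]
Now consider the identity $b/P_n=y_n/f_n$. Applying $\mu$ shows that $\mu(P_n)$ converges to $\mu(b)\in\Gamma$, which proves (a). Applying $\lambda$ and using \eqref{eq:lambda} gives
\[
  v\bigl(\lambda(b)-\lambda(P_n)\bigr)=v\bigl(\lambda(y_n)-\lambda(f_n)\bigr)\geq-3\varepsilon_n,
\]
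which proves (b) with $\ell=\lambda(b)$.
\end{proof}

\begin{theorem}\label{thm:closed}
If $\wdim A\leq2$, then $\Gamma\cong\mathbb Z$ or $\Gamma=\mathbb R$.
\end{theorem}

\begin{proof}
Suppose that $\Gamma$ is not cyclic, so that it is dense. Then every positive real number is the sum of a strictly decreasing sequence of positive elements of $\Gamma$: at each step, take more than half, but less than all, of what remains.

Let $\gamma>0$ be real, and choose $0\neq c\in V$ with $v(c)>\gamma$. Choose $c_2,c_4,\ldots\in\mathfrak m$ with decreasing values summing to $\gamma$, and $c_1,c_3,\ldots\in\mathfrak m$ with decreasing values summing to $v(c)-\gamma$. Put
\[
  (p_i,q_i)=\begin{cases}(c_i-X^i,\,1)&\text{for even }i,\\ (1,\,c_i-X^i)&\text{for odd }i.\end{cases}
\]
Then (H1) holds by construction, and (H2) follows from \eqref{eq:coprime}. Proposition~\ref{prop:factor}(a) gives $\gamma\in\Gamma$.
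\end{proof}

\section{The full real value group}

\noindent A second choice of factors in Proposition~\ref{prop:factor} gives the remaining condition on $V$.

\begin{theorem}\label{thm:maximal}
If $\Gamma=\mathbb R$ and $\wdim A\leq2$, then $V$ is almost maximal.
\end{theorem}

\begin{proof}
Suppose that $\mathcal B$ is a chain of closed balls with empty intersection whose parameters are bounded above. After multiplying by an element of $K^\times$, we may assume that the supremum of the parameters is $0$. It is not attained, since $\mathcal B$ has no smallest member. Every point of $K$ lies outside all sufficiently small members of $\mathcal B$, so we can successively choose balls
\[
  B_i=B(x_i,-r_i)\in\mathcal B\qquad\text{with }0<r_i\leq2^{-i}\text{ and }x_i\notin B_{i+1}.
\]
Then $B_{i+1}\subseteq B_i$, and the elements $a_i=1/(x_i-x_{i+1})$ satisfy $r_{i+1}<v(a_i)\leq r_i$. Put
\[
  c_i=a_i^i,\qquad p_i=a_i-X,\qquad q_i=\frac{a_i^i-X^i}{a_i-X}.
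\]
Hypothesis (H1) holds because $\sum_iv(c_i)\leq\sum_ii2^{-i}<\infty$ and $\Gamma=\mathbb R$. Hypothesis (H2) follows from \eqref{eq:coprime}, because the numbers $v(c_i)/i=v(a_i)$ are strictly decreasing.

Since $\lambda(p_i)=-1/a_i=x_{i+1}-x_i$, we have $\lambda(P_n)=x_{n+1}-x_1$. Take $\ell$ from Proposition~\ref{prop:factor}(b) and set $x=x_1+\ell$, so that
\[
  v(x-x_{n+1})\geq-3\varepsilon_n\qquad(n\geq1).
\]
Let $B\in\mathcal B$ have parameter $-r<0$. For large $n$ we have $x_{n+1}\in B_{n+1}\subseteq B$ and $3\varepsilon_n\leq r$, so $x\in B$. Thus $x$ lies in every member of $\mathcal B$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $\wdim V=1$, condition $ii$ says that $\wdim A=2$. Theorem~\ref{thm:coherent} gives $iii\Rightarrow i$, and Corollary~\ref{cor:dimension} gives $i\Rightarrow ii$.

Assume $ii$. By Theorem~\ref{thm:closed}, either $\Gamma\cong\mathbb Z$ or $\Gamma=\mathbb R$. In the first case, any chain of closed balls with parameters bounded above has a smallest member, so $V$ is almost maximal. In the second case, $V$ is almost maximal by Theorem~\ref{thm:maximal}. This proves $iii$.

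Finally, if the three conditions fail, then $\wdim A\neq2$, and Lemma~\ref{lem:laurent} gives $\wdim A=\wdim V((X))>2$.
\end{proof}

\end{document}
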